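# The range of the number of real lines on real projective hypersurfaces

Claude

*Autonomous unpublished manuscript*

*Natura non facit saltus.*
LINNAEUS (1751)

## 1. Plenitude

In this note we determine how many real lines a generic real hypersurface $X\subset P^{n+1}$ of degree $2n-1$ can contain. Denote this number by $\mathcal N_{\mathbb R}$, and the number of complex lines, which depends only on $n$, by $\mathcal N_{\mathbb C}$. S. Finashin and V. Kharlamov [FK1], and independently C. Okonek and A. Teleman [OT], attached to the real lines signs $\pm1$ whose sum is $(2n-1)!!$. Hence $\mathcal N_{\mathbb R}$ is odd and
$$(2n-1)!!\le \mathcal N_{\mathbb R}\le \mathcal N_{\mathbb C}.$$
We prove that, apart from the case of cubic surfaces, there are no other restrictions.

**Main Theorem.** *For every $n\ge2$, among generic real hypersurfaces of degree $2n-1$ in $P^{n+1}$:*

1. *some have exactly $(2n-1)!!$ real lines;*
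2. *some have all their $\mathcal N_{\mathbb C}$ lines real;*
3. *if $n\ge3$, every odd integer between $(2n-1)!!$ and $\mathcal N_{\mathbb C}$ occurs as $\mathcal N_{\mathbb R}$.*

For cubic surfaces the values are $3,7,15,27$, as found by Schläfli [Sch]. For quintic threefolds the question was asked by F. Sottile [So2, §3.1] and answered very recently by T. Brazelton [Br], who proved the case $n=3$ of the theorem. His two extremal quintics are certified by computer, and the one with 2875 real lines was found by a large numerical search. For $n\ge4$, neither bound was known to be sharp, as far as we are aware; the question about the upper one is raised in [ABM]. Our proofs are uniform in $n$ and use no computer.

Part (1) is obtained from the polar correspondence of [FK1]. Part (2) takes most of the work. Its first step, the degeneration of $X$ into a hyperplane and a residual hypersurface, was studied over $\mathbb C$ by S. Katz [Ka] and X. Wu [W]. The idea of producing real solutions by a chain of multiplicity-free degenerations comes from the work of Sottile [So1] and R. Vakil [V] on Schubert calculus. What we add is a class of auxiliary problems in which such a chain can be carried to the end, for all branches at once. The absence of gaps between the extreme values is asserted in [FK1, §5.1], in connection with J. Harris's work on Galois groups [H], and is proved for $n=3$ in [Br]. We include a proof for all $n\ge3$. In 6.2 the results are extended to complete intersections.

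Throughout, $\mathbb G$ is the Grassmannian of lines in $P^{n+1}$ and $S$ is its tautological bundle. A form on a line $\ell$ is a form on the plane $S_\ell$. A form $f$ of degree $2n-1$ defines a section $s_f$ of $\operatorname{Sym}^{2n-1}S^*$, whose zeros are the lines on $X=\{f=0\}$. We call $X$ *generic* if $s_f$ is transverse to the zero section over $\mathbb G(\mathbb C)$. This holds on a dense Zariski open set of forms [BVV], and then the number of complex lines is
$$\mathcal N_{\mathbb C}=\int_{\mathbb G}c_{2n}(\operatorname{Sym}^{2n-1}S^*).$$
Since $\mathcal N_{\mathbb R}$ is locally constant on generic forms, the theorem remains true under any further nonempty Zariski open condition, such as nonsingularity.

## 2. Asceticism

### 2.1. Fourier modes

Let $Q=x_0^2+\dots+x_{n+1}^2$. Restricted to the unit circle $Q=1$, the forms of degree $2m-1$ on a real plane are exactly the trigonometric polynomials with frequencies $1,3,\dots,2m-1$. So over $\mathbb G(\mathbb R)$ we have a splitting into real 2-bundles
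$$\operatorname{Sym}^{2m-1}S^*=H_1\oplus\dots\oplus H_m,$$
where $H_k$ corresponds to the frequency $2k-1$. Let $\operatorname{pr}_k$ be the projection to $H_k$.

Let $u,v$ be an orthonormal basis of the plane and $F$ a form of degree $2j-1$. Then $F(u\cos\theta+v\sin\theta)$ has no frequencies above $2j-1$, and its coefficient at $e^{i(2j-1)\theta}$ is $2^{1-2j}F(u-iv)$.

The map $(u,v)\mapsto[u-iv]$ identifies the Grassmannian of oriented planes with the complex quadric $Q^n(\mathbb C)=\{Q=0\}$, reversal of orientation becoming complex conjugation. Up to an orientation convention, this is the polar correspondence of [FK1]. By the formula above, the pull-back of $H_j$ to the quadric is the real bundle underlying $\mathcal O(2j-1)$, and $\operatorname{pr}_j(Q^{m-j}F)$ pulls back to a constant multiple of the holomorphic section $F$.

### 2.2. Hypersurfaces with few real lines

By Bertini's theorem there are real forms $F_1,\dots,F_n$, with $\deg F_j=2j-1$, that cut $Q^n(\mathbb C)$ transversally. They do so in $2\,(2n-1)!!$ points.

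**2.2.1. Proposition.** *For small $\varepsilon>0$, the section defined by*
$$f_\varepsilon=\sum_{j=1}^n\varepsilon^{j-1}Q^{\,n-j}F_j$$
*has exactly $(2n-1)!!$ zeros in $\mathbb G(\mathbb R)$, all of them transverse.*

*Proof.* Divide the $H_k$-component of $s_{f_\varepsilon}$ by $\varepsilon^{k-1}$. This changes neither the zeros nor their transversality, and gives a section $s_\varepsilon$ with components
$$\sum_{j\ge k}\varepsilon^{j-k}\operatorname{pr}_k(Q^{\,n-j}F_j),\qquad k=1,\dots,n.$$
The family $s_\varepsilon$ extends smoothly to $\varepsilon=0$. By 2.1, the pull-back of $s_0$ to the double cover $Q^n(\mathbb C)$ is $(F_1,\dots,F_n)$, up to constant factors. Thus $s_0$ has $(2n-1)!!$ zeros, all transverse. Since $\mathbb G(\mathbb R)$ is compact, the same holds for small $\varepsilon$. ∎

By compactness again, a generic real form close to $f_\varepsilon$ has the same number of real lines. This proves part (1).

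## 3. Genealogy

### 3.1. A recursion for the top Chern class

Let $a,b$ be the Chern roots of $S^*$. Put
$$\sigma=a+b,\qquad \pi=ab,\qquad h_k=\sum_{i+j=k}a^ib^j,\qquad h_{-1}=0.$$
For $u,v\ge0$ we have
$$h_uh_v=h_{u+v}+\pi h_{u-1}h_{v-1}.\tag{3.1.1}$$
Since $\pi^kh_u$ is the Schubert class of the partition $(k+u,k)$, on $\mathbb G$ we also have
$$\pi^kh_u=0\ \text{ if } k+u>n,\qquad \int_{\mathbb G}\pi^n=1.\tag{3.1.2}$$

A *type* is a pair of integers $(D,r)$ with $0\le2r\le D+1$. Set $\Phi(D,r)=0$ if $(D,r)$ is not a type, set $\Phi(-1,0)=1$, and for the other types define
$$\Phi(D,r)=D\sigma\,\Phi(D-1,r)+D\,\Phi(D-2,r-1)+(r+1)\pi\,\Phi(D,r+1).\tag{3.1.3}$$
In each term on the right, $D-r$ has dropped by one. As $D-r\ge0$ for all types except $(-1,0)$, the recursion terminates. The polynomial $\Phi(D,r)$ is homogeneous of degree $D+1-2r$ in $a,b$.

**3.1.4. Lemma.** *For $d\ge1$,*
$$\Phi(d,0)=\prod_{i=0}^d\bigl(ia+(d-i)b\bigr)=c_{d+1}(\operatorname{Sym}^dS^*).$$

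*Proof.* Put
$$\kappa_{D,r}=\pi^r\prod_{i=0}^{r-1}(d-D+i),\qquad K_D=\sum_{r\ge0}\kappa_{D,r}\,\Phi(D,r).$$
Then $K_{-1}=1$, $K_0=0$ and $K_d=\Phi(d,0)$. For $r\ge1$,
$$\kappa_{D,r}=\kappa_{D-1,r}-r\pi\,\kappa_{D-1,r-1},\qquad \kappa_{D-1,r}=(d-D+1)\pi\,\kappa_{D-2,r-1}.$$
For $D\ge1$, relation (3.1.3) holds for all $r\ge0$, both sides being zero if $2r>D+1$. Therefore
$$
\begin{aligned}
K_D&=\sum_{r\ge0}\kappa_{D-1,r}\bigl(\Phi(D,r)-(r+1)\pi\,\Phi(D,r+1)\bigr)\\
&=D\sigma K_{D-1}+D(d-D+1)\pi K_{D-2}.
\end{aligned}
$$

This is the recursion of the classical Sylvester–Kac determinant. Indeed, the operator $x\mapsto y$, $y\mapsto\sigma y-\pi x$ has eigenvalues $a,b$. The derivation it induces on binary forms of degree $d$ has eigenvalues $ia+(d-i)b$, and acts on the basis $e_k=x^{d-k}y^k$ by
$$e_k\mapsto(d-k)e_{k+1}+k\sigma e_k-k\pi e_{k-1}.$$
The principal minors of this tridiagonal matrix on $e_0,\dots,e_D$ satisfy the same recursion and initial conditions as $K_D$. So $K_d$ is its determinant. ∎

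### 3.2. Problems and their weights

A *stock* is a finite set of *letters*, each with an integer degree. A *value* $\beta$ of the stock assigns to each letter a form of that degree in $x_0,\dots,x_{n+1}$. Forms of negative degree are zero.

An *ordinary problem* $P$ consists of the following data, in which no letter is used twice:

- a set $A$ of letters of degree one;
- nonempty sets $C_1,\dots,C_s$ of letters of positive degree, $s\ge0$;
- a type $(D,r)$ and a *chain* of letters $F_0,\dots,F_r$ with $\deg F_j=D-j$.

The type $(-1,0)$ means that there is no chain. The unknowns are a line $\ell$, points $q_1,\dots,q_s\in\ell$, and nonzero linear forms $\lambda_1,\dots,\lambda_r$ on $\ell$. Write $\Lambda_j=\lambda_1\cdots\lambda_j$ and $\Lambda_0=1$. The equations are
$$G|_\ell=0\quad(G\in A),\qquad G(q_i)=0\quad(G\in C_i),\qquad \sum_{j=0}^r\Lambda_j\,F_j|_\ell=0.$$
We require the number of scalar equations to equal the number of unknowns:
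$$2|A|+\sum_i(|C_i|-1)+(D+1-2r)=2n.\tag{3.2.1}$$
The *weight* of $P$ is the integer
$$w(P)=\int_{\mathbb G}\pi^{|A|}\cdot\prod_{i=1}^s\Bigl(h_{|C_i|-1}\prod_{G\in C_i}\deg G\Bigr)\cdot\Phi(D,r).$$
We shall not need to know that it counts complex solutions in general. The problem of lines on $X$ has $A=\varnothing$, $s=0$ and a one-letter chain of type $(2n-1,0)$. By Lemma 3.1.4 its weight is $\mathcal N_{\mathbb C}$.

We also need a transitional variant. Let $L$ be a letter of degree one, and let $0\le k\le r$ and $D\ge0$. A problem *at position $k$ with respect to $L$* is defined in the same way, except that for $j>k$ the letter $F_j$ is replaced by a product $LF_j'$, where $F_j'$ is a letter of degree $D-j-1$. The letter $L$ must occur nowhere else. In the weight, $\Phi(D,r)$ is replaced by
$$\Phi_k(D,r)=D\sigma\,\Phi(D-1,r)+\min(k,1)\,D\,\Phi(D-2,r-1)+(k+1)\pi\,\Phi(D,r+1).\tag{3.2.2}$$
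A problem at position $r$ is just an ordinary problem in which $L$ does not occur. The two weights agree, since $\Phi_r(D,r)=\Phi(D,r)$.

*From now on, problems of weight zero are discarded.* In particular, every chain has $D\ge1$.

A solution is *regular* if the Jacobian of the equations is invertible there, that is, if it is a reduced isolated point of the scheme of solutions. For a real value $\beta$, let $\nu(P,\beta)$ be the number of regular real solutions. Call a letter of the stock *free* for $P$ if it has nonnegative degree, does not belong to $A$, and is not the first letter $F_0$ of the chain. A free letter need not occur in $P$.

**3.2.3. Lemma.** *For $\beta$ in a dense Zariski open set, $P$ has finitely many solutions, all regular, and at each of them:*

1. *the points $q_i$ are distinct;*
2. *each free letter restricts to a nonzero form on $\ell$ with simple roots, and vanishes at $q_i$ only if it belongs to $C_i$;*
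3. *two free letters have a common root on $\ell$ only if they belong to the same $C_i$.*

*Proof.* Let $Z$ be the scheme of pairs (value, solution). To obtain a point of $Z$, first choose the unknowns arbitrarily. Then choose the letters other than $F_0$ independently, each in a linear subspace of constant codimension. Finally, if there is a chain, choose $F_0$ with the prescribed restriction to $\ell$.

Thus $Z$ is smooth and irreducible, and by (3.2.1) it has the same dimension as the space of values. This description also shows that (1)–(3) hold on a nonempty open subset of $Z$. The complement of that subset cannot dominate the space of values. Regularity and finiteness follow from generic smoothness. ∎

### 3.3. Splitting a letter

Let $G$ and $L$ be distinct letters with $\deg L=1$. To *split $G$ along $L$* is to replace $G$ in the stock by two new letters $G'$ and $G''$, of degrees $\deg G-1$ and $\deg G$. A value $\beta$ of the new stock gives a family of values $\beta_\varepsilon$ of the old one by
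$$G=LG'+\varepsilon G''.$$
We define the *children* of a problem $P$ in the following situations. In (S1)–(S3), $P$ is ordinary and $L$ is not in its chain.

**(S0)** $G$ does not occur in $P$. The only child is $P$.

**(S1)** $G\in C_i$.

- (a) If $L\in A\cup C_i$, there is one child: replace $G$ by $G''$.
- (b) If $L$ does not occur in $P$, there are two children: replace $G$ by $G'$, or by $L$.
- (c) If $L\in C_j$ with $j\ne i$, there are three children: replace $G$ by $G'$; or delete $G$ and move $L$ from $C_j$ to $A$; or delete $G$ and merge $C_i$ with $C_j$.

**(S2)** $G\in A$. There is one child: $L$ takes the place of $G$, and $G''$ takes the former place of $L$ if $L$ occurred in $P$.

**(S3)** $G$ is in the chain and $L\in A$. There is one child: replace $G$ by $G''$.

**(S4)** $P$ is at position $k$ with respect to $L$, and $G=F_k$. The children are as follows.

- (a) If $k\ge1$: replace $F_k$ by $LF_k'$. This child is at position $k-1$.
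- (b) For any $k$: add $L$ to $A$, and take the chain $F_0,\dots,F_{k-1},F_k'',F_k',\dots,F_r'$, of type $(D,r+1)$.
- (c) If $k=1$: add the set $C_{s+1}=\{F_0\}$, and take the chain $F_1',\dots,F_r'$, of type $(D-2,r-1)$.
- (d) If $k=0$: add the set $C_{s+1}=\{L,F_0''\}$, and take the chain $F_0',\dots,F_r'$, of type $(D-1,r)$.

The children (b), (c), (d) are ordinary. All the rules preserve (3.2.1). A rule may produce an empty set $C_i$, a letter of degree zero in some $C_i$, or a pair that is not a type. The formula for the weight then gives zero, and such a child is discarded like any other child of weight zero.

**3.3.1. Proposition.** *In each of these situations, with sums taken over the children $P'$ of $P$,*
$$w(P)=\sum w(P').$$
*Moreover, for a generic real value $\beta$ of the new stock and all sufficiently small $\varepsilon>0$,*
$$\nu(P,\beta_\varepsilon)\ge\sum\nu(P',\beta).$$

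*Proof.* The equality of weights is clear in (S0), (S1a), (S2) and (S3). In (S1b) it follows from $\deg G=\deg G'+1$. In (S1c) one uses in addition (3.1.1), with $u=|C_i|-1$ and $v=|C_j|-1$. In (S4) it follows from (3.2.2).

For the inequality, take $\beta$ satisfying Lemma 3.2.3 for every child. We use repeatedly that a regular real solution survives a small real perturbation of the system.

*Cases* (S0), (S1a), (S3). For $\varepsilon\ne0$ the systems of the parent and the child are equivalent. In (S3), the factor $\varepsilon$ is absorbed by rescaling the $\lambda_j$ and the chain equation.

*Case* (S2). Here $G'$ is a nonzero constant, and $G|_\ell=0$ reads $L|_\ell=-\varepsilon G''|_\ell/G'$. For $\varepsilon\ne0$, any other equation imposed on $L$ can thus be replaced by the same equation on $G''$. After this replacement, setting $\varepsilon=0$ gives the child.

*Cases* (S1b), (S1c). At $\varepsilon=0$ the equation $G(q_i)=0$ becomes $L(q_i)G'(q_i)=0$. By Lemma 3.2.3, $L(q_i)\ne0$ at the solutions of the first child, and $G'(q_i)\ne0$ at those of the others. This settles (S1b).

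In (S1c) it remains to consider the equations $L(q_i)=L(q_j)=0$. Where $q_i\ne q_j$, they are equivalent to $L|_\ell=0$. Where $L|_\ell\ne0$, they are equivalent to $q_i=q_j$, $L(q_j)=0$. By Lemma 3.2.3, these two open conditions hold at the solutions of the second and the third child, respectively. So the three children give distinct regular solutions of $P$ at $\varepsilon=0$.

*Case* (S4). We omit the sign of restriction to $\ell$. The chain equation of $P$ becomes
$$\sum_{j<k}\Lambda_jF_j+\varepsilon\Lambda_kF_k''+L\sum_{j\ge k}\Lambda_jF_j'=0.\tag{3.3.2}$$
The other equations of $P$ do not involve $\varepsilon$ and are kept throughout. For each child we give an auxiliary system, depending smoothly on $\varepsilon$, with two properties. At $\varepsilon=0$, the real solutions of the child give distinct regular real solutions of it. For $\varepsilon\ne0$, it reduces to (3.3.2) by eliminating and rescaling unknowns, which preserves regularity.

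For the child (a), take (3.3.2) itself.

For the child (b), introduce an unknown nonzero linear form $\mu$ on $\ell$, and take
$$L=\varepsilon\mu,\qquad \sum_{j<k}\Lambda_jF_j+\Lambda_kF_k''+\mu\sum_{j\ge k}\Lambda_jF_j'=0.$$
At $\varepsilon=0$ this is the child, with $\mu$ inserted after $\lambda_1,\dots,\lambda_k$. For $\varepsilon\ne0$, eliminate $\mu$. We get (3.3.2) on renaming $\lambda_k/\varepsilon$ as $\lambda_k$ if $k\ge1$, and on multiplying by $\varepsilon$ if $k=0$.

For the child (c), replace the unknown $\lambda_1$ by $\mu$, introduce an unknown form $\gamma$ of degree $D-2$ on $\ell$, and take
$$\sum_{j\ge1}\lambda_2\cdots\lambda_jF_j'=\varepsilon\gamma,\qquad F_0+\mu(F_1''+L\gamma)=0.\tag{3.3.3}$$
If $D=1$, then $\gamma=0$ and the first equation is void. For $\varepsilon\ne0$, eliminating $\gamma$ and putting $\lambda_1=\mu/\varepsilon$ gives (3.3.2).

Now let $\varepsilon=0$. A real solution of the child consists of a solution of the square system formed by all the equations except the second one in (3.3.3), together with a real root $q$ of $F_0$ on $\ell$. The solution of this square system is regular, because the Jacobian of the child is block triangular. By Lemma 3.2.3 applied to the child, $q$ is a simple root, $L$ has a single root $p$ on $\ell$, and $F_0(p)F_1''(p)\ne0$. In particular $p\ne q$.

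Hence there is a unique real $\mu\neq 0$ such that $\mu$ vanishes at $q$ and $F_0+\mu F_1''$ vanishes at $p$. The form $F_0/\mu+F_1''$ then vanishes at $p$, so it equals $-L\gamma$ for a unique real $\gamma$. This solves the second equation in (3.3.3). Its linearization in $(\mu,\gamma)$ is the square system
$$-\dot\mu\,F_0/\mu+\mu L\dot\gamma=0.$$
Since $F_0/\mu$ is nonzero at both $p$ and $q$, this forces $\dot\mu=0$, and then $\dot\gamma=0$. So the solution is regular.

For the child (d), introduce an unknown form $\gamma$ of degree $D-1$ on $\ell$, and take
$$\sum_{j\ge0}\Lambda_jF_j'=\varepsilon\gamma,\qquad F_0''+L\gamma=0.$$
For $\varepsilon\ne0$, eliminating $\gamma$ gives (3.3.2). Where $L|_\ell\ne0$, the second equation determines $\gamma$ and leaves one condition: $F_0''$ vanishes at the root of $L$. So at $\varepsilon=0$ the system is equivalent to the child on this open set, which contains all the solutions of the child by Lemma 3.2.3.

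It remains to see that different children give different solutions of $P$. As $\varepsilon\to0$, the form $L|_\ell$ tends to zero for the solutions coming from (b), and for no others. Among the remaining children, only (a) and (c) can occur together. They are distinguished by $\lambda_1$, which stays bounded for (a) and is unbounded for (c). ∎

Call a finite family of problems on one stock *realizable* if there is a single real value $\beta$ with $\nu(P,\beta)\ge w(P)$ for all $P$ in the family. Adding or removing unused letters does not affect this property.

**3.3.4. Corollary.** *Suppose that, for a given splitting, one of (S0)–(S4) applies to each member of a finite family. If the family of all their children is realizable, then so is the original family.*

*Proof.* The values realizing the children form a nonempty open set in the Euclidean topology, so one of them is generic. Apply Proposition 3.3.1 to it, with $\varepsilon$ small enough for all the members. ∎

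## 4. Incarnation

### 4.1. Problems without a chain

**4.1.1. Proposition.** *On any stock, the family of all problems without a chain is realizable.*

*Proof.* Letters of degree at most zero do not occur and can be removed. If a letter $G$ has degree at least two, add a new linear letter $L$ and split $G$ along $L$. Only (S0) and (S1b) apply, so $G''$ occurs in no child and can be removed. The sum of the numbers $\deg G-1$ over the stock has decreased. By Corollary 3.3.4 and induction, we may assume that the stock consists of linear letters $L_1,\dots,L_N$. We now use induction on $N$.

Let $N\le n+2$, and take linearly independent real forms as the value. For a given problem put $m=n-|A|$. By (3.2.1), $m\ge 0$ and
$$2m+s=\sum|C_i|\le m+2.$$
If $m=0$, all the $C_i$ are singletons and the weight is $1$. There is one solution, which is real and regular: $A$ cuts out the line, and each $C_i$ cuts out a point on it. If $m\ge1$, then $s\ge1$, so $m=s=1$ and $|C_1|=3$. The weight is then $\int\pi^{n-1}h_2=0$.

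Let $N>n+2$, and put $M_0=L_N$. For $j=1,\dots,n+2$ in turn, split $M_{j-1}$ along $L_j$ and put $M_j=M_{j-1}''$. The constants $M_{j-1}'$ occur in no child. From (S1) and (S2) we see, by induction on $j$, that a descendant containing $M_j$ satisfies one of the following:

- $M_j\in A$ and $L_1,\dots,L_j\in A$;
- $M_j\in C_i$ and $L_1,\dots,L_j\in A\cup C_i$, for some $i$.

For $j=n+2$, both alternatives force weight zero, by (3.1.2). So all the final descendants are problems on $L_1,\dots,L_{N-1}$, and we conclude by the induction hypothesis and Corollary 3.3.4. ∎

### 4.2. Removing the chain

The same letter can lie in the chain of one problem and in a set $C_i$ of another. We therefore need an order of splitting that suits all the problems simultaneously.

Let a *list* be a totally ordered subset of the stock. An ordinary problem is *well placed* if $A$ contains no listed letters and, in case there is a chain:

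- the chain is listed, in the order $F_r<\dots<F_1<F_0$;
- all the other listed letters occurring in the problem come after $F_0$.

A *round* is the following sequence of operations. Add to the stock a new, unlisted, linear letter $L$. Then split along $L$, in increasing order, all the letters that were listed at the start of the round. Each time, replace $G$ in the list by the consecutive pair $G'<G''$.

**4.2.1. Lemma.** *Let $P$ be well placed. At every splitting of a round, one of (S0)–(S4) applies to each descendant of $P$. At the end of the round all the descendants are ordinary and well placed. If $P$ has no chain, neither have they. If $P$ has a chain of type $(D,r)$, their types are among $(D,r+1)$, $(D-2,r-1)$ and $(D-1,r)$.*

*Proof.* If there is no chain, only (S0) and (S1) are needed.

Otherwise $P$ starts at position $r$ with respect to $L$, and the first of its letters to be split are $F_r,\dots,F_0$, in this order. Thus (S4) applies to $P$, and then to its successive children of kind (a). A child of kind (b) has $L\in A$, so its remaining chain letters $F_{k-1},\dots,F_0$ are treated by (S3). In a child of kind (c) or (d), the chain consists of new letters, which are not split again in this round. The old listed letters in the sets $C_i$, including $F_0$ in a child of kind (c), are reached only when the descendant is already ordinary, and (S1) applies to them.

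At the end, the chains descending from (b), (c) and (d) are, in increasing order,
$$F_r'<\dots<F_k'<F_k''<\dots<F_0'',\qquad F_r'<\dots<F_1',\qquad F_r'<\dots<F_0'.$$
In each case the listed letters in the sets $C_i$ come later. The only letter that may have entered $A$ is $L$. ∎

### 4.3. Hypersurfaces with only real lines

*Proof of part (2).* Start with the stock and the list consisting of one letter $f$ of degree $2n-1$, and with the problem $f|_\ell=0$. It is well placed, of type $(2n-1,0)$. By Lemma 4.2.1, each round lowers $D-r$ by one for every problem with a chain. After $2n$ rounds, therefore, no descendant has a chain.

By Proposition 4.1.1 these descendants form a realizable family. By Corollary 3.3.4, applied to each splitting in reverse order, the initial problem is realizable too. So there is a real form $f$ for which $s_f$ has at least $\mathcal N_{\mathbb C}$ transverse real zeros. They persist for a nearby generic real form, which has exactly $\mathcal N_{\mathbb C}$ complex lines. ∎

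## 5. Pilgrimage

### 5.1. The walls

Let $n\ge3$. Denote by $B$ the space of complex forms of degree $2n-1$, and put
$$I=\{(f,\ell): f|_\ell=0\}\subset B\times\mathbb G.$$
This is a vector bundle over $\mathbb G$, with $\dim I=\dim B$, and the projection $\rho\colon I\to B$ is proper and dominant. Let $R\subsetneq I$ be the reduced critical locus of $\rho$. Then $\Delta=\rho(R)$ is the set of nongeneric forms.

The image of $d\rho$ at $(f,\ell)$ is
$$T(f,\ell)=\{g\in B:\ g|_\ell\in\operatorname{Im}\nabla_\ell s_f\}.$$
Here the image of the derivative $\nabla_\ell s_f$ is spanned by the products of the forms $(\partial f/\partial x_i)|_\ell$ with linear forms on $\ell$.

**5.1.1. Lemma.** *There is a Zariski closed set $\Delta'\subset B$ of codimension at least two with the following property. At each $f\in\Delta\smallsetminus\Delta'$, the set $\Delta$ is a smooth hypersurface, exactly one line $\ell$ satisfies $(f,\ell)\in R$, and $T(f,\ell)=T_f\Delta$.*

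*Proof.* Let $\Sigma$ be the closed set of forms that vanish on some line and are singular at some point of it. Pointed lines depend on $2n+1$ parameters, and each imposes $2n+n$ independent linear conditions. So $\Sigma$ has codimension at least $n-1\ge2$.

Since $\dim R<\dim B$, generic smoothness provides a closed set $\Delta'\supset\Sigma$ of codimension at least two, outside which $\Delta$ is a smooth hypersurface and $R\to\Delta$ is a submersion of smooth varieties. If $(f,\ell)\in R$ and $f\notin\Delta'$, the proper subspace $T(f,\ell)\subset B$ contains the hyperplane $T_f\Delta$, and so equals it.

Suppose this happens for two lines $\ell\ne\ell'$. Then $T_f\Delta$ contains the forms vanishing on $\ell$ and those vanishing on $\ell'$. If the lines are disjoint, these span $B$, which is impossible. If the lines meet at $p$, they span the hyperplane $\{g:g(p)=0\}$, which must then be $T(f,\ell)$. It follows that all the partial derivatives of $f$ vanish at $p$, contrary to $f\notin\Sigma$. ∎

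### 5.2. Crossing the walls

*Proof of part (3).* Take generic real forms $f_0$ and $f_1$ with $(2n-1)!!$ and $\mathcal N_{\mathbb C}$ real lines. After a small real perturbation of both, the complex line $f_t=(1-t)f_0+tf_1$ misses $\Delta'$ and is transverse to $\Delta$. By Lemma 5.1.1,
$$\Gamma=\{(t,\ell)\in[0,1]\times\mathbb G(\mathbb R):\ f_t|_\ell=0\}$$
is a compact smooth curve with boundary over $t=0,1$. The function $t$ has finitely many critical points on $\Gamma$, at most one on each level. So the number of points in a regular level changes by $0$ or $\pm2$ across each critical value. It therefore takes all odd values from $(2n-1)!!$ to $\mathcal N_{\mathbb C}$, each on an open interval of $t$, and $f_t$ is generic for all but finitely many $t$. ∎

## 6. Encore

### 6.1. Low dimensions

For cubic surfaces, the first splitting gives $27=12+15$. For quintic threefolds, (3.1.3) yields
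$$\Phi(4,0)=96\sigma^3\pi+128\sigma\pi^2,\qquad \Phi(5,1)=120\sigma^4+810\sigma^2\pi+225\pi^2.$$
So the first splitting gives
$$2875=\int5\sigma\,\Phi(4,0)+\int\pi\,\Phi(5,1)=1600+1275,$$
which is the distribution of limiting lines between a quartic and a hyperplane found by Katz [Ka]. The first new case of the Main Theorem is that of fourfolds of degree 7, where $\mathcal N_{\mathbb R}$ takes exactly the odd values from $105$ to $698005$.

### 6.2. Complete intersections

Let $X=\{f_1=\dots=f_c=0\}\subset P^{n+1}$ be a generic real complete intersection of degrees $d_i\ge2$, with $\sum(d_i+1)=2n$. It contains $\mathcal N_{\mathbb C}=\int\prod\Phi(d_i,0)>0$ complex lines. Put $\mathcal N_0=\prod d_i!!$ if all the $d_i$ are odd, and $\mathcal N_0=0$ otherwise.

**6.2.1. Theorem.** *The minimum of $\mathcal N_{\mathbb R}$ is $\mathcal N_0$ and its maximum is $\mathcal N_{\mathbb C}$. If $\dim X\ge3$, its values are exactly the integers in this interval that are congruent to $\mathcal N_{\mathbb C}$ modulo $2$.*

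*Proof.* If some $d_i$ is even, take $f_i$ close to $Q^{d_i/2}$; then $X$ has no real points. If all the $d_i$ are odd, then by 2.1 the pull-back of $\bigoplus\operatorname{Sym}^{d_i}S^*$ to $Q^n(\mathbb C)$ is
$$\bigoplus_i\bigl(\mathcal O(1)\oplus\mathcal O(3)\oplus\dots\oplus\mathcal O(d_i)\bigr).$$
Its Euler number is $2\mathcal N_0$, so $\mathcal N_{\mathbb R}\ge\mathcal N_0$, as in [FK1]. Now take each $f_i$ of the shape used in Proposition 2.2.1, with its own generic forms of degrees $1,3,\dots,d_i$. The same proof gives exactly $\mathcal N_0$ real lines.

For the maximum, allow problems to contain *waiting* letters $f_i$. Each contributes the equation $f_i|_\ell=0$, the summand $d_i+1$ to the left side of (3.2.1), and the factor $\Phi(d_i,0)$ to the integrand defining the weight. Waiting letters are not counted as free and are not split, so Section 3 applies unchanged. Start with the chain $f_1$, the other letters waiting, and perform rounds until no descendant has a chain. Then declare $f_2$ a chain of type $(d_2,0)$ in every descendant, and begin a new list consisting of $f_2$ alone. This changes neither equations nor weights, and all the problems are well placed. Continue in this way up to $f_c$, and finish as in 4.3.

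The congruence holds because nonreal lines come in conjugate pairs. For the absence of gaps, repeat Section 5 with $B$ the space of tuples of forms. If $f\in\Delta\smallsetminus\Delta'$ had two critical lines, they would meet at a point $p$, and the hyperplane $T(f,\ell)$ would contain all tuples vanishing at $p$. It would then have an equation $\sum\alpha_ig_i(p)=0$, which gives $\sum\alpha_i\,df_i(p)=0$. So the $c\times n$ matrix of derivatives normal to $\ell$ would drop rank at $p$.

For a fixed pointed line on $X$, this rank condition has codimension $n-c+1$. The tuples satisfying it for some pointed line thus form a set $\Sigma$ of codimension at least $n-c=\dim X-1\ge2$. With this $\Sigma$ included in $\Delta'$, the rest of Section 5 is unchanged. ∎

For instance, on the intersection of two cubics in $P^5$ the number of real lines can be any odd integer from $9$ to $1053$.

## 7. Terra Incognita

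### 7.1. Fixing the topology

On a nonsingular cubic surface, $\mathcal N_{\mathbb R}$ is determined by the real deformation class. Our constructions do not keep track of this class. For $n\ge3$, what is the range of $\mathcal N_{\mathbb R}$ within a given class? Does the reality of all the lines restrict the topology of $X(\mathbb R)$?

### 7.2. Higher-dimensional planes

Signed counts also bound from below the number of real 3-planes on hypersurfaces of odd degree [FK2]. Both of our constructions use that $S$ has rank two: the first through the polar correspondence, the second through division of binary forms. Are the bounds of [FK2] sharp, and can all the 3-planes be real?

## References

[ABM] R. Ait El Manssour, M. Belotti, C. Meroni, *Real lines on random cubic surfaces*, arXiv:1910.07326.

[BVV] W. Barth, A. Van de Ven, *Fano varieties of lines on hypersurfaces*, Arch. Math. (Basel) **31** (1978/79), 96–104.

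[Br] T. Brazelton, *Lines on real quintic threefolds*, arXiv:2612.35222.

[FK1] S. Finashin, V. Kharlamov, *Abundance of real lines on real projective hypersurfaces*, Int. Math. Res. Not. (2013); arXiv:1201.2897.

[FK2] S. Finashin, V. Kharlamov, *Abundance of 3-planes on real projective hypersurfaces*, arXiv:1410.3871.

[H] J. Harris, *Galois groups of enumerative problems*, Duke Math. J. **46** (1979), 685–724.

[Ka] S. Katz, *Degenerations of quintic threefolds and their lines*, Duke Math. J. **50** (1983), 1127–1135.

[OT] C. Okonek, A. Teleman, *Intrinsic signs and lower bounds in real algebraic geometry*, J. Reine Angew. Math. **688** (2014); arXiv:1112.3851.

[Sch] L. Schläfli, *An attempt to determine the twenty-seven lines upon a surface of the third order, and to divide such surfaces into species in reference to the reality of the lines upon the surface*, Quart. J. Pure Appl. Math. **2** (1858), 110–120.

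[So1] F. Sottile, *Enumerative geometry for the real Grassmannian of lines in projective space*, Duke Math. J. **87** (1997), 59–85.

[So2] F. Sottile, *Enumerative real algebraic geometry*, in: Algorithmic and Quantitative Real Algebraic Geometry, DIMACS Ser. **60**, Amer. Math. Soc., 2003.

[V] R. Vakil, *Schubert induction*, Ann. of Math. **164** (2006), 489–512.

[W] X. Wu, *Chern classes and degenerations of hypersurfaces and their lines*, arXiv:alg-geom/9205003.
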